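# Exactly when source–channel separation holds for interference channels with receiver side information

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Gündüz, Goldsmith and Poor proved source–channel separation for two-user interference channels in two cases: when side information concerns only the desired source, and when it is a deterministic function of the interfering source. We allow arbitrary side information about both sources and determine exactly which sources admit separation on every channel. The criterion is a less-noisy condition given a Gács–Körner common part. Whenever it fails, we construct two channels with identical capacity regions, of which only one can carry the sources. For arbitrary side information we also obtain matching single-letter conditions on injective deterministic and strong interference channels, and conditions tight to half a bit on Gaussian channels.

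## 1. The problem and previous results

Logarithms are binary, $H_b$ is the binary entropy function, and $\{j,k\}=\{1,2\}$.

There are two independent i.i.d. finite-alphabet sources $(U_k,S_k,V_k)$ and a memoryless channel $p(y_1,y_2|x_1,x_2)$, finite unless stated otherwise. Transmitter $k$ maps $U_k^n$ to $X_k^n$. Receiver $k$ must recover $U_k^n$ from $(Y_k^n,S_k^n,V_j^n)$. Thus $S_k$ is the intended receiver's side information about $U_k$, and $V_k$ is the other receiver's. The sources are *transmissible* if the error probability can be made to tend to zero.

As in [1], let $\mathcal C_I$ be the capacity region with message side information. In that problem, transmitter $k$ sends independent messages $W_{ks},W_{kp}$ to receiver $k$, and receiver $j$ knows $W_{ks}$. The region is a closed, convex, downward-closed set of nonnegative quadruples $R=(R_{1s},R_{1p},R_{2s},R_{2p})$. Call $R$ *interior* if $R+\epsilon(1,1,1,1)\in\mathcal C_I$ for some $\epsilon>0$.

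We say that **separation holds at $R$** for a pair of sources if, for every channel,
$$R\text{ interior to }\mathcal C_I\ \Longrightarrow\ \text{transmissible}\ \Longrightarrow\ R\in\mathcal C_I .$$

To my knowledge, the best previous results are the following.

* If the $V_k$ are constant, separation holds at $(0,H(U_1|S_1),0,H(U_2|S_2))$ [1, Theorem 1].
* If the $S_k$ are constant and each $V_k$ is a function of $U_k$, separation holds at $(H(V_1),H(U_1|V_1),H(V_2),H(U_2|V_2))$ [1, Theorem 3]. For these sources, [1] also gives single-letter conditions on a class of Z-interference channels.
* For constant $S_k$ and noisy $V_k$, there are sufficient conditions [1, Theorem 2 and Corollary 1]. Gündüz, Erkip, Goldsmith and Poor [2] treat a strong-interference regime.
* Tian, Chen, Diggavi and Shamai [3] prove separation for independent sources in general multiple-unicast networks, without correlated receiver side information.

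## 2. New results

Fix one source $(U,S,V)$. Let $K$ be the Gács–Körner common part of $U$ and $V$ [4]: the connected component containing $(U,V)$ in the bipartite support graph of $p(u,v)$. It is a function of $U$ and also a function of $V$.

Unless stated otherwise, $A$ ranges over finite random variables satisfying the Markov chain $A-U-(S,V)$. Define
$$h=H(U|S),\qquad \mu=H(U|K,S),\qquad \lambda=\min_A\,[I(U;A|V)+H(U|A,S)].$$
Lemma 1 below shows that $\lambda\le\mu$, with equality exactly when
$$I(A;V|K)\le I(A;S|K)\quad\text{for all }A. \tag{LN}$$
In the terminology of Timo, Oechtering and Wigger [5], (LN) says that $S$ is conditionally less noisy than $V$ given $K$.

For $0\le r_k\le h_k$, put
$$R(r_1,r_2)=(h_1-r_1,\ r_1,\ h_2-r_2,\ r_2).$$

**Theorem 1 (sharp bounds for all sources).**

(a) On any channel, if $R(\mu_1,\mu_2)$ is interior to $\mathcal C_I$, the sources are transmissible.

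(b) On any channel, if the sources are transmissible, then $R(\lambda_1,\lambda_2)\in\mathcal C_I$.

(c) Let $h_2>0$ and $t>0$. There are two Z-interference channels $\mathsf E$ and $\mathsf P$ with the same region $\mathcal C_I$ such that:

* $R(r_1,r_2)$ is interior if $r_1<t$, and lies outside $\mathcal C_I$ if $r_1>t$;
* if $t>\lambda_1$, the sources are transmissible over $\mathsf E$;
* if $t<\mu_1$, they are not transmissible over $\mathsf P$.

So for every pair of sources with $h_2>0$, no smaller number can replace $\mu_1$ in (a), and no larger number can replace $\lambda_1$ in (b).

**Theorem 2 (the separation criterion).** If both sources satisfy (LN), separation holds at $R(\mu_1,\mu_2)$.

Conversely, suppose $h_1,h_2>0$ and one source violates (LN). Then separation holds at no quadruple. Moreover, there are two channels with the same $\mathcal C_I$ such that the sources are transmissible over exactly one of them.

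Theorem 2 contains both separation theorems of [1], because in both cases $K=V$ and the left side of (LN) vanishes. Two further cases illustrate it.

* If $S$ is constant, then $\lambda=H(U|V)$ and $\mu=H(U|K)$. The criterion becomes $I(U;V|K)=0$.
* Let $U$ be a uniform bit, let $S$ be $U$ erased with probability $e$, and let $V$ be $U$ flipped with probability $q\in(0,\frac12)$. Then $I(A;S)=(1-e)I(A;U)$, and it is well known that $\sup_A I(A;V)/I(A;U)=(1-2q)^2$. The criterion becomes $e\le4q(1-q)$.

On several channel classes we can solve the problem even when (LN) fails. Let $\mathcal B$ be the set of $(b,p)\in\mathbb R^2$ such that, for some $A$,
$$b\ge I(U;A|V),\qquad b+p\ge I(U;A|V)+H(U|A,S).$$
By the support lemma [6], $|\mathcal A|\le|\mathcal U|+1$ suffices. Hence $\mathcal B$ is closed, and $\lambda=\min_{\mathcal B}(b+p)$ is attained.

For $(b_k,p_k)\in\mathcal B_k$ and a distribution $p(q)p(w_1,x_1|q)p(w_2,x_2|q)$, consider the following conditions for $k=1,2$:
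$$\begin{aligned}
p_k&\le I(X_k;Y_k|W_1,W_2,Q), & h_k&\le I(X_k;Y_k|W_j,Q),\\
p_k+b_j&\le I(X_k,W_j;Y_k|W_k,Q),\quad & h_k+b_j&\le I(X_k,W_j;Y_k|Q).
\end{aligned}\tag{1}$$

**Theorem 3 (single-letter conditions).** On any channel, (1) with strict inequalities is sufficient for transmissibility.

Suppose that, for each $k$, $p(y_j|x_1,x_2)$ depends on $X_k$ only through a function $T_k$ of $X_k$, and one of the following holds:

(i) $T_k$ is a function of $(X_j,Y_j)$;

(ii) $T_k=X_k$, and $I(X_k;Y_j|X_j)\ge I(X_k;Y_k|X_j)$ for all independent inputs.

Then transmissibility implies (1) with $W_k=T_k$, for some $(b_k,p_k)\in\mathcal B_k$ and some $p(q)p(x_1|q)p(x_2|q)$.

This covers the El Gamal–Costa deterministic channels [7], the strong interference channels [8], and channels with one cross link of each kind. The sources are arbitrary.

**Theorem 4 (Gaussian channels).** Let $Y_k=X_k+a_jX_j+N_k$, with standard real Gaussian noise and power constraints $P_k$. Put $\Gamma(x)=\frac12\log(1+x)$ and $P_k'=P_k/(1+a_k^2P_k)$. Transmissibility implies that some $(b_k,p_k)\in\mathcal B_k$ satisfy, for $k=1,2$,
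$$\begin{aligned}
p_k&\le\Gamma(P_k'), & h_k&\le\Gamma(P_k),\\
p_k+b_j&\le\Gamma(P_k'+a_j^2P_j),\quad & h_k+b_j&\le\Gamma(P_k+a_j^2P_j).
\end{aligned}\tag{2}$$
Conversely, (2) is sufficient if every right side is reduced by $\frac12$. It is also sufficient as written if each transmitter has a private noiseless link of rate $\frac12$ to its receiver.

Finally, [1] asks whether its Corollary 1 is strictly weaker than its Theorem 2. Section 7 shows that it is.

**Credit for the tools.** The number $\lambda$ is the minimum leakage in secure lossless source coding [9, 10]. Lemmas 2 and 3 adapt arguments from that literature, in particular [10]. Lemma 4 is a robust form of the Gács–Körner theorem, in the spirit of [11]. Section 6 uses Han–Kobayashi coding [12] as adapted in [1], Tuncel's way of decoding with side information [13], and the genie signals of [7, 14]. The new contributions are Theorems 1–4, including the pair of channels in Section 5, and the example in Section 7. Standard typicality lemmas are used as stated in [6].

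## 3. Four lemmas on a single source

For every $A-U-(S,V)$ we have $I(U;A|V)=I(U;A)-I(V;A)$, and likewise with $S$ in place of $V$. Therefore
$$I(U;A|V)+H(U|A,S)=h+I(A;S)-I(A;V). \tag{3}$$

**Lemma 1.** $\mu-\lambda=\max_A\,[I(A;V|K)-I(A;S|K)]\ge0$.

*Proof.* Replacing $A$ by $(A,K)$ preserves $I(U;A|V)$ and does not increase $H(U|A,S)$. So $\lambda$ is the minimum over auxiliaries of the form $(A,K)$. For these, the right side of (3) equals
$$h-H(K|S)+I(A;S|K)-I(A;V|K).$$
Since $h-H(K|S)=\mu$, the identity follows. A constant $A$ shows that the maximum is nonnegative. ∎

**Lemma 2.** For any random variable $J$ with $J-U^n-(S^n,V^n)$,
$$(b,p):=\tfrac1n\big(I(U^n;J|V^n),\ H(U^n|J,S^n)\big)\in\mathcal B.$$
In particular, $b+p\ge\lambda$.

*Proof.* Let $A_i=(J,V^{i-1},S_{i+1}^n)$. Take an independent uniform index $\tau\in\{1,\dots,n\}$, and set $A=(A_\tau,\tau)$ and $(U,S,V)=(U_\tau,S_\tau,V_\tau)$. Then $A-U-(S,V)$.

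Telescoping the quantities $H(V^i,S_{i+1}^n|J)$ gives
$$H(V^n|J)-H(S^n|J)=\sum_i[H(V_i|A_i)-H(S_i|A_i)].$$
Hence $I(J;S^n)-I(J;V^n)=n[I(A;S)-I(A;V)]$. Applying (3) to $J$ and to $A$ yields
$$b+p=I(U;A|V)+H(U|A,S).$$
Given $(U^{i-1},S^{i-1})$, the vector $V^{i-1}$ is independent of $(J,U_i,S_i^n)$. Therefore
$$np=\sum_iH(U_i|J,S^n,U^{i-1},V^{i-1})\le nH(U|A,S).$$
Subtracting gives $b\ge I(U;A|V)$. The support lemma makes $A$ finite. ∎

**Lemma 3.** Let $(b,p)\in\mathcal B$ and $\epsilon>0$. For each $n$ there are a map $M$ on $\mathcal U^n$ and lists $L(s^n)$ and $L'(v^n)$, of sizes at most $2^{n(h+\epsilon)}$ and $2^{n(b+\epsilon)}$ respectively, such that with probability tending to one:

* $U^n\in L(S^n)$ and $M(U^n)\in L'(V^n)$;
* at most $2^{n(p+\epsilon)}$ sequences $u\ne U^n$ in $L(S^n)$ have $M(u)=M(U^n)$.

*Proof.* Let $A$ witness $(b,p)\in\mathcal B$, and put $\gamma=b-I(U;A|V)\ge0$. Then $H(U|A,S)-\gamma\le p$.

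Draw a codebook of rate $I(U;A)+\epsilon/4$ i.i.d. from $p(a)$. Let $F(u)$ be a codeword jointly typical with $u$, or any codeword if there is none. Give each $u$ an independent uniform bin index $B(u)\in\{1,\dots,\lceil2^{n\gamma}\rceil\}$, and set $M=(F,B)$. By the covering and conditional typicality lemmas, $(F(U^n),U^n,S^n,V^n)$ is typical with probability tending to one. Take the typicality parameters small relative to $\epsilon$.

Let $L(s^n)$ consist of those $u$ for which $(F(u),u,s^n)$ is typical. It has the required size, and at most $2^{n(H(U|A,S)+\epsilon/2)}$ of its members share any given value of $F$. So the expected number of other members sharing $M(U^n)$ is at most $2^{n(p+\epsilon/2)}$.

Let $L'(v^n)$ consist of all pairs of a codeword typical with $v^n$ and a bin index. The codebook is independent of $V^n$, so for large $n$
$$\mathbb E|L'(V^n)|\le2^{n(I(U;A)-I(V;A)+\gamma+\epsilon/2)}=2^{n(b+\epsilon/2)}.$$
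Apply Markov's inequality to both counts, replace oversized lists by empty ones, and fix a good realization of the codebook and bins. ∎

**Lemma 4.** There is a function $\eta$, depending only on $p(u,v)$, with $\eta(\delta)\to0$ as $\delta\to0$ and the following property. For every $n$ and every finite $J$ jointly distributed with $(U^n,V^n)$,
$$I(J;U^n|V^n)+I(J;V^n|U^n)\le n\delta\quad\Longrightarrow\quad I(J;U^n,V^n|K^n)\le n\eta(\delta).$$

*Proof.* In this proof $A$ satisfies no Markov condition. Define
$$\eta(\delta)=\max\{I(A;U,V|K):\ I(A;U|V)+I(A;V|U)\le\delta\}.$$
The support lemma bounds $|\mathcal A|$. If $\delta=0$, then $p(a|u,v)=p(a|u)=p(a|v)$ whenever $p(u,v)>0$. This conditional law is therefore constant on each component, so $\eta(0)=0$. Compactness gives $\eta(\delta)\to0$.

Put $A_i=(J,U^{i-1},V^{i-1},K^n)$. This is a function of $(J,U^{i-1},V^n)$, so
$$I(J;U^n|V^n)=\sum_i[H(U_i|V_i)-H(U_i|J,U^{i-1},V^n)]\ge\sum_iI(A_i;U_i|V_i).$$
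The same holds with $U$ and $V$ exchanged. The chain rule also gives
$$I(J;U^n,V^n|K^n)=\sum_iI(A_i;U_i,V_i|K_i).$$
Now take $A=(A_\tau,\tau)$ with $\tau$ uniform. ∎

## 4. Proof of Theorem 1(a) and (b)

**(a)** For small $\epsilon>0$, the quadruple $R(\mu_1,\mu_2)+\epsilon(1,1,1,1)$ is achievable. Let $W_{ks}$ be a random bin index of $K_k^n$, at rate $H(K_k|S_k)+\epsilon=h_k-\mu_k+\epsilon$. Let $W_{kp}$ be an independent random bin index of $U_k^n$, at rate $\mu_k+\epsilon$. Receiver $j$ can compute $W_{ks}$ from $V_k^n$.

Averaged over the binning, the four indices are independent and uniform. The channel code therefore delivers them with vanishing error. By the Slepian–Wolf theorem, receiver $k$ recovers $K_k^n$ from $(W_{ks},S_k^n)$, and then $U_k^n$ from $(W_{kp},K_k^n,S_k^n)$.

**(b)** We use the direct part of [1, Lemma 1], which is superposition coding over blocks. It states that for independent finite pairs $(\Omega_1,X_1^n)$ and $(\Omega_2,X_2^n)$, the region $\mathcal C_I$ contains every nonnegative quadruple satisfying, for $k=1,2$,
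$$nR_{kp}\le I(X_k^n;Y_k^n|\Omega_1,\Omega_2),\qquad n(R_{ks}+R_{kp})\le I(X_k^n;Y_k^n|\Omega_j).$$

Given reliable source–channel codes, take $\Omega_k=V_k^n$ and $J=(Y_k^n,V_j^n)$. Then $J-U_k^n-(S_k^n,V_k^n)$, and Fano's inequality gives $H(U_k^n|J,S_k^n)=o(n)$. By Lemma 2,
$$I(X_k^n;Y_k^n|V_1^n,V_2^n)\ge I(U_k^n;J|V_k^n)\ge n\lambda_k-o(n).$$
Also,
$$I(X_k^n;Y_k^n|V_j^n)\ge I(U_k^n;J)\ge I(U_k^n;J|S_k^n)=nh_k-o(n).$$
Since $\mathcal C_I$ is closed, it contains $R(\lambda_1,\lambda_2)$. ∎

## 5. Proof of Theorem 1(c) and Theorem 2

### 5.1 The two channels

Fix an integer $c\ge1$ and reals $0<\rho\le1$ and $C\ge\rho$. The inputs are $X_1,X_2\in\mathbb F_2^c$, and the outputs are
$$Y_1=X_1,\qquad Y_2=\big(Z,\ Z(X_1+X_2)\big).$$
Here $Z$ is a random linear map, drawn independently at each use.

* In the **erasure channel** $\mathsf E$, $Z$ is the identity with probability $\rho/c$, and zero otherwise.
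* In the **parity channel** $\mathsf P$, $Z$ is a uniformly random nonzero linear functional with probability $\rho$, and zero otherwise.

In both channels, user 2 also has a parallel private erasure channel, whose output we include in $Y_2$. It delivers a $d$-bit input with probability $(C-\rho)/d$, for a fixed integer $d>C-\rho$. Receiver 2 thus observes $C$ bits per use on average, in addition to the channel states.

Write $X_i=X_{1i}$ and $T_i=Z_iX_i$. Let $\Theta$ denote user 2's data, which determine its inputs. Let $\Omega$ denote receiver 2's side information about user 1. Given the channel states, $Y_2^n$ has entropy at most $nC$. Given $\Theta$ as well, it is in bijection with $T^n$. Hence
$$I(\Theta;Y_2^n|\Omega)\le nC-H(T^n|Z^n,\Omega). \tag{4}$$

### 5.2 They have the same capacity region

We claim that for both channels $\mathcal C_I$ is given by
$$R_{1s}+R_{1p}\le c,\qquad \frac\rho cR_{1p}+R_{2s}+R_{2p}\le C. \tag{5}$$

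*Achievability.* The triple $(R_{1s},R_{1p},R_{2s}+R_{2p})=(c,0,C)$ is achieved by cancelling the known interference. The triple $(0,c,C-\rho)$ is achieved when user 2 uses only its private channel. Time sharing and lowering rates give all of (5).

*Converse.* The first inequality is immediate. For the second, note that every $X$ independent of $Z$ satisfies
$$H(ZX|Z)\ge\frac\rho cH(X).$$
For $\mathsf E$ this is an equality. For $\mathsf P$, choose a uniformly random ordered basis of linear functionals. Its $c$ values determine $X$, and each basis element is uniform among the nonzero functionals, so subadditivity of entropy gives the bound.

Applying this bound conditionally, and then Fano's inequality at receiver 1, gives
$$H(T^n|Z^n,W_{1s})\ge\sum_iH(T_i|Z_i,X^{i-1},W_{1s})\ge\frac\rho cH(X^n|W_{1s})\ge\frac\rho c\,nR_{1p}-o(n).$$
Now (4) and Fano's inequality at receiver 2 prove (5).

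For the given sources and $t>0$, choose
$$\rho=\min(1,h_2),\qquad C=h_2+\frac{\rho t}c.$$
For $c>h_1$, (5) gives the first assertion of Theorem 1(c). We prove the other two for all sufficiently large $c$. In Sections 5.3 and 5.4, source symbols without a user index refer to source 1.

### 5.3 The erasure channel works when $t>\lambda$

Take $A$ attaining $\lambda$. Apply Lemma 3 at block length $m$, with $b=I(U;A|V)$ and $p=H(U|A,S)$. The list bounds imply
$$H(M|V^m)+H(U^m|M,S^m)\le m(\lambda+2\epsilon)+o(m).$$
So we can fix $m$, a function $M=M(U^m)$, and an integer $\beta$ such that
$$\beta>H(U^m|M,S^m),\qquad H(M|V^m)+\beta<mt.$$
Let $c\ge m\log|\mathcal U|+\beta+1$. The inner length $m$ stays fixed as $n\to\infty$.

*User 1.* Split the source sequence and the channel uses into $\ell=\lfloor n/m\rfloor$ blocks of length $m$. Compute a Slepian–Wolf bin index of $U^{\ell m}$ with $\ell\beta$ bits, and cut it into $\ell$ pieces of $\beta$ bits.

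In the first channel use of each block, send that block's value of $M$ together with one piece. Send zero in the other uses of the block. Send the remaining source symbols, fewer than $m$, uncoded. Receiver 1 decodes by the Slepian–Wolf theorem, since $\beta>H(U^m|M,S^m)$.

*User 2.* With probability tending to one, $\ell\rho/c+o(n)$ of the blocks have an unerased first use. The erasure pattern is independent of the sources. By conditional typicality, receiver 2 can use $(V^n,Z^n)$ to form a list containing $T^n$ with probability tending to one. For some $\alpha>0$ and all large $n$, this list has size at most
$$2^{(\ell\rho/c)(H(M|V^m)+\beta)+o(n)}\le2^{n(\rho t/c-\alpha)}.$$
From $S_2^n$ it similarly forms a list of $2^{nh_2+o(n)}$ candidates for $U_2^n$.

Assign to every sequence $u_2^n$ an independent uniform codeword for both of user 2's inputs. The receiver looks for a source candidate and an interference candidate that together explain all the bits it received.

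With probability tending to one, it receives at least $nC-o(n)$ bits. A wrong source candidate, paired with any fixed interference candidate, then explains them with probability at most $2^{-nC+o(n)}$. Since $C=h_2+\rho t/c$, the union bound is $2^{-n\alpha+o(n)}\to0$. So the sources are transmissible over $\mathsf E$.

### 5.4 The parity channel fails when $t<\mu$

The idea is that receiver 2 must be able to guess almost every symbol $X_i$. By Lemma 4, the correctly guessed symbols carry almost no information beyond $K^n$.

Let $c>2t$, and suppose reliable codes exist. Apply (4) with $\Theta=(U_2^n,S_2^n)$ and $\Omega=V^n$. Together with Fano's inequality, this gives
$$H(T^n|Z^n,V^n)\le n\rho t/c+o(n). \tag{6}$$

**Step 1: most input symbols can be guessed.** Let $X$ be independent of $Z$, and let $X'$ be an independent copy of $X$. Since $H_b(q)\ge4q(1-q)$,
$$H(ZX|Z)\ge2\Pr(ZX\ne ZX')\ge\rho\Pr(X\ne X')\ge\rho\big(1-\max_x\Pr(X=x)\big). \tag{7}$$
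The middle step holds because a uniform nonzero functional separates two distinct vectors with probability at least $\frac12$.

Let $\hat X_i$ be the most likely value of $X_i$ given $\Omega_i=(V^n,Z^{i-1},T^{i-1})$. Put
$$\xi_i=\mathbf 1\{\hat X_i\ne X_i\},\qquad \pi=\frac1n\sum_i\Pr(\xi_i=1).$$
The map $Z_i$ is independent of $(X_i,\Omega_i)$. Applying (7) conditionally on $\Omega_i$ gives
$$H(T^n|Z^n,V^n)=\sum_iH(T_i|Z_i,\Omega_i)\ge n\rho\pi.$$
By (6) and the concavity of $H_b$,
$$\pi\le t/c+o(1),\qquad H(\xi^n)\le nH_b(t/c)+o(n). \tag{8}$$

**Step 2: the guessed symbols are nearly common information.** Let
$$J=\big(Z^n,\ \xi^n,\ (X_i)_{i:\,\xi_i=0}\big).$$
This is a function of $(U^n,Z^n,\xi^n)$. It is also a function of $(V^n,Z^n,T^n,\xi^n)$, because $X_i=\hat X_i$ whenever $\xi_i=0$. Since $Z^n$ is independent of the source,
$$I(J;V^n|U^n)\le H(\xi^n),\qquad I(J;U^n|V^n)\le H(T^n|Z^n,V^n)+H(\xi^n).$$
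Put $\delta_c=2t/c+2H_b(t/c)$. By (6) and (8), these two mutual informations sum to at most $n\delta_c$ for large $n$. Lemma 4 now gives
$$I(J;X^n|K^n)\le n\eta(\delta_c).$$

**Step 3: receiver 1 gets too little information.** The variable $J$ leaves an expected $n\pi$ symbols of $X^n$ unspecified. Hence $H(X^n|J)\le cn\pi\le nt+o(n)$. Fano's inequality at receiver 1 gives $H(U^n|X^n,S^n)=o(n)$, because $V_2^n$ is independent of source 1. Therefore
$$\begin{aligned}
n\mu=H(U^n|K^n,S^n)&\le H(X^n|K^n)+o(n)\\
&\le I(J;X^n|K^n)+H(X^n|J)+o(n)\\
&\le n\eta(\delta_c)+nt+o(n).
\end{aligned}$$
Thus $\mu\le t+\eta(\delta_c)$. This is false for all large $c$, since $t<\mu$ and $\delta_c\to0$. Theorem 1(c) is proved. ∎

### 5.5 Proof of Theorem 2

Under (LN), Lemma 1 gives $\lambda_k=\mu_k$. Parts (a) and (b) of Theorem 1 then give separation.

Otherwise, assume by symmetry that $\lambda_1<\mu_1$. For any $t\in(\lambda_1,\mu_1)$ and all large $c$, the channels $\mathsf E$ and $\mathsf P$ have the same region, and only $\mathsf E$ carries the sources.

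Suppose separation held at some $R$. Then $R$ would belong to the region (5) without being interior to it. Once $c>R_{1s}+R_{1p}$, this forces
$$\frac\rho cR_{1p}+R_{2s}+R_{2p}=h_2+\frac{\rho t}c.$$
Taking two different values of $t$ with the same large $c$ gives a contradiction. ∎

## 6. Proofs of Theorems 3 and 4

### 6.1 Sufficiency

Take $M_k,L_k,L_k'$ from Lemma 3, and draw $Q^n$ i.i.d. For each possible label $m$ of $M_k$, draw $W_k^n(m)$ from $\prod p(w_k|q)$. For each source sequence $u$, draw $X_k^n(u)$ from $\prod p(x_k|w_k,q)$, conditionally on $W_k^n(M_k(u))$. Transmitter $k$ sends $X_k^n(U_k^n)$.

Receiver $k$ looks for the unique $u\in L_k(S_k^n)$ such that
$$\big(Q^n,\ W_k^n(M_k(u)),\ X_k^n(u),\ W_j^n(m),\ Y_k^n\big)$$
is typical for some $m\in L_j'(V_j^n)$.

Condition on source sequences satisfying the conclusions of Lemma 3. The channel codebooks are independent of the sources, so the true tuple is typical with probability tending to one. The pairs $(u,m)$ with $u\ne U_k^n$ fall into four classes.

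| $M_k(u)$ | $m$ | Number of pairs, at most | Exponent $I$ |
|---|---|---|---|
| correct | correct | $2^{n(p_k+\epsilon)}$ | $I(X_k;Y_k\mid W_1,W_2,Q)$ |
| wrong | correct | $2^{n(h_k+\epsilon)}$ | $I(X_k;Y_k\mid W_j,Q)$ |
| correct | wrong | $2^{n(p_k+b_j+2\epsilon)}$ | $I(X_k,W_j;Y_k\mid W_k,Q)$ |
| wrong | wrong | $2^{n(h_k+b_j+2\epsilon)}$ | $I(X_k,W_j;Y_k\mid Q)$ |

By the joint typicality lemma, each pair passes the test with probability at most $2^{-n(I-\epsilon)}$. So strict inequalities in (1) suffice.

If there is a private link of rate $g$, use it to send an independent random bin index of $U_k^n$. This multiplies each false-acceptance probability by $2^{-ng+o(n)}$, and so adds $g$ to every right side of (1).

In the Gaussian case, take $Q$ constant, $X_k\sim\mathcal N(0,P_k)$, and $W_k=a_kX_k+N_k'$, with independent standard Gaussians $N_k'$. Then $\operatorname{Var}(X_k|W_k)=P_k'$. Each right side of (1) is at least the corresponding right side of (2) minus $\Gamma(a_j^2P_j')$. This loss is strictly below $\frac12$, because $a_j^2P_j'<1$.

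The same coding argument applies with weak typicality. The strict slack allows a slight reduction of the input variances to meet the power constraints. This proves both sufficiency claims of Theorem 4.

### 6.2 Necessity

Given reliable codes, let $J_k=(X_j^n,Y_j^n)$ and define
$$nb_k=I(U_k^n;J_k|V_k^n),\qquad np_k=H(U_k^n|J_k,S_k^n).$$
Lemma 2 gives $(b_k,p_k)\in\mathcal B_k$.

For Theorem 3, set $G_k^n=T_k^n$. For Theorem 4, set $G_k^n=a_kX_k^n+N_k'^n$, with fresh standard Gaussian noise. We claim that
$$np_k\le H(U_k^n|G_k^n,S_k^n)+o(n). \tag{9}$$

* In case (i), $G_k^n$ is a function of $J_k$, which gives (9).
* In the Gaussian case, $Y_j^n-X_j^n$ is a function of $J_k$. It has the same joint law with source $k$ as $G_k^n$ does, which gives (9).
* In case (ii), the Costa–El Gamal lemma [8] extends the assumed inequality to $I(X_k^n;Y_j^n|X_j^n)\ge I(X_k^n;Y_k^n|X_j^n)$ for all independent block inputs. Applying it conditionally on $S_k^n$ gives
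$$H(X_k^n|J_k,S_k^n)\le H(X_k^n|Y_k^n,X_j^n,S_k^n)=H(X_k^n|Y_k^n,X_j^n,S_k^n,V_j^n)=o(n).$$
Since $G_k^n=X_k^n$, this implies (9).

Let $G^n$ be either $G_k^n$ or a constant, and put $D=(G^n,S_k^n,V_j^n)$. The two inputs are independent given $D$. By Fano's inequality,
$$H(U_k^n|G^n,S_k^n)=H(U_k^n|D)\le I(X_k^n;Y_k^n|D)+o(n).$$
Given $X_k^n$, the pair $(G^n,S_k^n)$ is independent of $(X_j^n,V_j^n,Y_k^n)$. Hence
$$nb_j=I(X_j^n;Y_k^n|X_k^n,V_j^n)=I(X_j^n;Y_k^n|X_k^n,D).$$
Using conditional independence of the inputs, the chain rule and memorylessness, we obtain
$$\begin{aligned}
H(U_k^n|G^n,S_k^n)-o(n)&\le I(X_k^n;Y_k^n|X_j^n,D)\le\sum_iI(X_{ki};Y_{ki}|X_{ji},G_i),\\
H(U_k^n|G^n,S_k^n)+nb_j-o(n)&\le I(X_1^n,X_2^n;Y_k^n|D)\le\sum_iI(X_{1i},X_{2i};Y_{ki}|G_i).
\end{aligned}\tag{10}$$
For constant $G^n$, the entropy on the left equals $nh_k$. For $G^n=G_k^n$, it is at least $np_k-o(n)$ by (9).

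For Theorem 3, $X_{ji}$ can be replaced by $T_{ji}$ in both sums. Taking $Q$ to be a uniform time index gives (1) with $W_k=T_k$, up to $o(1)$. Carathéodory's theorem allows $|\mathcal Q|\le9$. Since the $\mathcal B_k$ are closed, passing to a convergent subsequence finishes the proof.

For Theorem 4, let $v_{ki}=\operatorname{Var}X_{ki}$. The best affine estimate of $X_{ki}$ from $G_{ki}$ has mean squared error $v_{ki}/(1+a_k^2v_{ki})$, which is increasing and concave in $v_{ki}$. Apply the Gaussian maximum-entropy bound to each term of (10), and then Jensen's inequality. This gives (2) up to $o(1)$, and we again pass to a subsequence. ∎

## 7. Corollary 1 of [1] is strictly weaker than its Theorem 2

Let $U_1$ be a uniform bit, and let $V_1$ be $U_1$ erased with probability $\frac12$. Let $S_1,S_2,V_2$ be constant. Use the channel $\mathsf E$ with $c=2$ and $C=\rho=1$. Thus $Y_1=X_1\in\mathbb F_2^2$, and receiver 2 sees $X_1+X_2$ with probability $\frac12$.

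With constant auxiliaries, the conditions of [1, Theorem 2] reduce to
$$H(U_1)<I(X_1;Y_1),\qquad H(U_2)<I(X_2;V_1,Y_2).$$
Take $X_2$ uniform and $X_1=(U_1,B)$, where $B$ is an independent Bernoulli($\epsilon$) bit. The right sides are $1+H_b(\epsilon)$ and $\frac34-\frac12H_b(\epsilon)$. So that theorem allows every $H(U_2)<\frac34$. This threshold is optimal by Theorem 1(b) and (5), since $\lambda_1=\frac12$.

In [1, Corollary 1], the source auxiliaries $\overline W_k$ are independent of the channel variables $(\widetilde W_k,X_k)$ given $Q$. Two of its conditions are
$$\begin{aligned}
H(U_2)+I(\overline W_1;U_1|V_1,Q)&<I(\widetilde W_1,X_2;Y_2|Q),\\
H(U_1)+H(U_2)-I(\overline W_1;V_1|Q)&<I(X_1;Y_1|\widetilde W_1,\widetilde W_2,Q)+I(\widetilde W_1,X_2;Y_2|Q).
\end{aligned}$$
Both terms involving $\overline W_1$ equal $\frac12I(\overline W_1;U_1|Q)$. With $x=H(X_1|\widetilde W_1,Q)$, we have
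$$I(X_1;Y_1|\widetilde W_1,\widetilde W_2,Q)=x,\qquad I(\widetilde W_1,X_2;Y_2|Q)\le1-x/2.$$
Adding the two conditions gives $1+2H(U_2)<2$. So the corollary requires $H(U_2)<\frac12$, strictly below the optimal threshold $\frac34$. ∎

## References

[1] N. Liu, D. Gündüz, A. Goldsmith, H. V. Poor, "Interference channels with correlated receiver side information," arXiv:0810.2352, 2008.

[2] D. Gündüz, E. Erkip, A. Goldsmith, H. V. Poor, "Source and channel coding for correlated sources over multiuser channels," arXiv:0807.2666.

[3] C. Tian, J. Chen, S. Diggavi, S. Shamai, "Optimality and approximate optimality of source-channel separation in networks," arXiv:1004.2648.

[4] P. Gács, J. Körner, "Common information is far less than mutual information," *Probl. Control Inf. Theory*, 1973.

[5] R. Timo, T. J. Oechtering, M. Wigger, "Source coding problems with conditionally less noisy side information," arXiv:1212.2396.

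[6] A. El Gamal, Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.

[7] A. El Gamal, M. Costa, "The capacity region of a class of deterministic interference channels," *IEEE Trans. Inf. Theory*, 1982.

[8] M. Costa, A. El Gamal, "The capacity region of the discrete memoryless interference channel with strong interference," *IEEE Trans. Inf. Theory*, 1987.

[9] V. Prabhakaran, K. Ramchandran, "On secure distributed source coding," *IEEE Information Theory Workshop*, 2007.

[10] J. Villard, P. Piantanida, "Secure multiterminal source coding with side information at the eavesdropper," arXiv:1105.1658.

[11] V. Prabhakaran, M. Prabhakaran, "Assisted common information with an application to secure two-party sampling," *IEEE Trans. Inf. Theory*, 2014.

[12] T. S. Han, K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, 1981.

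[13] E. Tuncel, "Slepian–Wolf coding over broadcast channels," *IEEE Trans. Inf. Theory*, 2006.

[14] R. Etkin, D. Tse, H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, 2008.
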